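\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pp}{{\mathsf p}}

\title{Nondegenerate singular points of Poisson-Nijenhuis structures: a short proof of the normal form theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bolsinov--Konyaev--Matveev normal form for a real analytic Poisson-Nijenhuis structure near a non-degenerate singular point. The canonical coordinates come from a bi-Lagrangian submanifold, which is swept out from a curve by the equation $u_\tau=L(u)u_s$.
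\end{abstract}

\section{Introduction}\label{sect:1}

This paper gives a new proof of the main result of \cite{BKM}, which belongs to the study of singular points of Nijenhuis operators initiated in \cite{Nij1}. A field of endomorphisms $L$ is a \emph{Nijenhuis operator} if its torsion
$$
N_L(\xi,\eta)=[L\xi,L\eta]-L[L\xi,\eta]-L[\xi,L\eta]+L^2[\xi,\eta]
$$
vanishes. Since $N_L(\xi,\cdot)=\Lie_{L\xi}L-L\,\Lie_\xi L$, where $\Lie$ is the Lie derivative, this means that
\begin{equation}\label{eq:nij}
\Lie_{L\xi}L=L\,\Lie_\xi L\qquad\text{for every vector field }\xi .
\end{equation}

Such operators are the recursion operators of bihamiltonian systems \cite{KM,MM}. Let $\omega$ be a symplectic form on $M^{2n}$ and $L$ a Nijenhuis operator, and put $\widetilde\omega=\omega(L\,\cdot\,,\cdot)$. One calls $\omega$ and $L$ \emph{compatible} if
\begin{itemize}
\item[(I)] $\widetilde\omega$ is skew-symmetric, that is, $\omega(L\xi,\eta)=\omega(\xi,L\eta)$;
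\item[(II)] $\widetilde\omega$ is closed.
\end{itemize}

At points where the Jordan type of $L$ is locally constant, compatible pairs were described, under suitable assumptions on the eigenvalues, in \cite{GZ,MM,Tur94}. Bolsinov, Konyaev and Matveev \cite{BKM} found a normal form that remains valid where the eigenvalues collide. We recall how their proof goes. In suitable canonical coordinates, $\widetilde\omega$ differs from the normal form by a 2-form $T$ in $n$ variables. To remove $T$, one has to solve the overdetermined system $\ddd(A^*\ddd U)=T$, where $A$ is the matrix in \eqref{eq:AS} below. This system is first solved near a point with simple spectrum. A comparison of two parametrisations of its solutions shows that the compatibility conditions hold there. These conditions are continued analytically to the singular point, where a lemma of Cartan--K\"ahler type is applied. The solvability statement is also attributed to Turiel in \cite[Section 3]{PS}; we have not seen his proof.

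Our goal is to show that this system can be bypassed. We construct a submanifold on which both $\omega$ and $\widetilde\omega$ vanish, and take it as the zero level of the momenta. Then $T=0$ from the start. The construction uses only determined Cauchy problems. There are no compatibility conditions to verify, and the eigenvalues and Jordan type of $L$ play no role.

Several ingredients are borrowed. The equations $u_{t_k}=L^k(u)u_s$ were used in \cite{Nij3}, as an overdetermined system, to construct companion coordinates for $\mathrm{gl}$-regular Nijenhuis operators. Adding one variable at a time is the classical scheme behind the Cartan--K\"ahler theorem \cite{EDS}, and it also appears in \cite[Appendix A]{BKM}. Lemmas \ref{lem:closed} and \ref{lem:x} are well known, and we prove them for completeness. The choice of the coordinates $x_i$ and the comparison of $\widetilde\omega$ with the model follow \cite[Section 4]{BKM}. What we have not found in the literature is Proposition \ref{prop:main}, with its short proof, and its use for the normal form.

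\section{Statement of the main result}\label{sect:2}

By (I), the characteristic polynomial of $L$ is a square:
\begin{equation}\label{eq:P}
\det(\lambda\,\Id-L)=P(\lambda)^2,\qquad P(\lambda)=\lambda^n+x_1\lambda^{n-1}+\dots+x_n .
\end{equation}
Indeed, in any chart one can take $P(\lambda)=\Pf(\lambda\omega-\widetilde\omega)/\Pf(\omega)$. This formula also shows that the functions $x_i$ are real analytic if $\omega$ and $L$ are. They will be the first half of the coordinates in the following theorem.

\begin{Theorem}[{\cite[Theorem 2.1]{BKM}}]\label{thm:main}
Consider a real analytic compatible pair $(\omega,L)$ on $M^{2n}$ and a point $\pp$ at which $\ddd\tr L,\dots,\ddd\tr L^n$ are linearly independent. Near $\pp$ there are real analytic coordinates $x_1,\dots,x_n,p_1,\dots,p_n$ in which
$$
\omega=\sum_i\ddd x_i\wedge\ddd p_i,\qquad L=\begin{pmatrix}A&0\\ S&A^\top\end{pmatrix},
$$
with the $n\times n$ blocks
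\begin{equation}\label{eq:AS}
A=\begin{pmatrix}
-x_1&1&&\\
\vdots&0&\ddots&\\
-x_{n-1}&\vdots&\ddots&1\\
-x_n&0&\cdots&0
\end{pmatrix},\qquad
S=\begin{pmatrix}
0&-p_2&\cdots&-p_n\\
p_2&0&\cdots&0\\
\vdots&\vdots&&\vdots\\
p_n&0&\cdots&0
\end{pmatrix}.
\end{equation}
\end{Theorem}

\begin{Remark}{\rm
Apart from elementary calculus, the proof uses two textbook theorems.
\begin{itemize}
\item \emph{Cauchy--Kovalevskaya theorem} \cite{Fol}. Let $v(t_1,\dots,t_m)$ be a vector function analytic near $0$, and $F$ a matrix function analytic near $v(0)$. Then the problem $u_\tau=F(u)u_{t_m}$, $u|_{\tau=0}=v$, has an analytic solution $u(t_1,\dots,t_m,\tau)$ near the origin.
\item \emph{Darboux theorem}, in the form of Carath\'eodory, Jacobi and Lie \cite{LM}. If analytic functions $x_1,\dots,x_n$ on $(M^{2n},\omega)$ Poisson commute and have independent differentials at $\pp$, then near $\pp$ they extend to analytic coordinates $(x,p)$ with $\omega=\sum_i\ddd x_i\wedge\ddd p_i$.
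\end{itemize}
}\end{Remark}

The submanifold we need is constructed in Section \ref{sect:3}, and Theorem \ref{thm:main} is proved in Section \ref{sect:4}. In the Appendix, which the proof does not use, we recover the cohomological proposition of \cite{BKM} as a corollary. From now on everything is local and real analytic.

\section{Bi-isotropic submanifolds swept out from a curve}\label{sect:3}

In this section $(\omega,L)$ is any compatible pair; no non-degeneracy condition is imposed. Put
$$
\omega_k=\omega(L^k\,\cdot\,,\cdot),\qquad k=0,1,2,\dots
$$
By (I), these forms are skew-symmetric. We have $\omega_0=\omega$ and $\omega_1=\widetilde\omega$.

\begin{Proposition}\label{prop:main}
For every $\xi\in T_\pp M$ and every $m\ge1$ there is an analytic map $u(t_1,\dots,t_m)$ from a neighbourhood of $0\in\R^m$ to $M$ such that
$$
u(0)=\pp,\qquad u_{t_j}(0)=L^{j-1}\xi\quad(1\le j\le m),\qquad u^*\omega_k=0\quad(k\ge0).
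$$
\end{Proposition}

We need the following standard fact (see \cite{MM} and \cite[Lemma 1.3]{Tur11}).

\begin{Lemma}\label{lem:closed}
All the forms $\omega_k$ are closed.
\end{Lemma}

\begin{proof}
Fix a vector field $\xi$ and set $D_k=\Lie_\xi\omega_{k+1}-\Lie_{L\xi}\omega_k$. Since $i_\xi\omega_{k+1}=i_{L\xi}\omega_k$, Cartan's formula gives
\begin{equation}\label{eq:D1}
D_k=i_\xi\,\ddd\omega_{k+1}-i_{L\xi}\,\ddd\omega_k .
\end{equation}
The Leibniz rule, applied to $\omega_{k+2}=\omega_{k+1}(L\,\cdot\,,\cdot)$ and $\omega_{k+1}=\omega_k(L\,\cdot\,,\cdot)$, gives
\begin{equation}\label{eq:D2}
D_{k+1}=D_k(L\,\cdot\,,\cdot)+\omega_k\bigl((L\,\Lie_\xi L-\Lie_{L\xi}L)\,\cdot\,,\cdot\bigr).
\end{equation}
The last term is zero by \eqref{eq:nij}, and $D_0=0$ because $\omega_0$ and $\omega_1$ are closed. Hence all $D_k$ vanish, and \eqref{eq:D1} yields $\ddd\omega_k=0$ by induction.
\end{proof}

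\begin{proof}[Proof of Proposition \ref{prop:main}]
For $m=1$, take any analytic curve through $\pp$ with velocity $\xi$. Suppose that $v(t_1,\dots,t_m)$ has the required properties, and write $s=t_m$, $\tau=t_{m+1}$. Working in a chart around $\pp$, let $u(t_1,\dots,t_m,\tau)$ be the solution of
\begin{equation}\label{eq:flow}
u_\tau=L(u)\,u_s,\qquad u|_{\tau=0}=v,
\end{equation}
given by the Cauchy--Kovalevskaya theorem. Then $u_\tau(0)=Lv_s(0)=L^m\xi$, so it remains to show that the forms $\beta_k=u^*\omega_k$ vanish.

By \eqref{eq:flow}, we have $\omega_k(u_\tau,\cdot)=\omega_{k+1}(u_s,\cdot)$, that is,
\begin{equation}\label{eq:contr}
i_{\partial_\tau}\beta_k=i_{\partial_s}\beta_{k+1}.
\end{equation}
Apply $\ddd$ to both sides. The forms $\beta_k$ are closed, so Cartan's formula gives
\begin{equation}\label{eq:shift}
\partial_\tau\beta_k=\partial_s\beta_{k+1},
\end{equation}
where the derivatives act on the coefficients.

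On the hyperplane $\tau=0$, all coefficients of all $\beta_k$ are zero. Indeed, for $i,j\le m$ we have there $\beta_k(\partial_{t_i},\partial_{t_j})=0$ by the induction hypothesis, and therefore $\beta_k(\partial_\tau,\partial_{t_j})=\beta_{k+1}(\partial_s,\partial_{t_j})=0$ by \eqref{eq:contr}. As $\partial_s$ is tangent to this hyperplane, iterating \eqref{eq:shift} gives
$$
\partial_\tau^{\,r}\beta_k\big|_{\tau=0}=\partial_s^{\,r}\beta_{k+r}\big|_{\tau=0}=0\qquad\text{for all }r\ge0 .
$$
Since $\beta_k$ is analytic, it vanishes identically.
\end{proof}

\section{Proof of the main theorem}\label{sect:4}

We begin with two known properties of the coefficients $x_1,\dots,x_n$ in \eqref{eq:P} (cf. \cite[Section 2]{Nij1} and \cite{GZ,MM}). Set $x_{n+1}=0$ and
$$
\alpha_i=\ddd x_{i+1}-x_i\,\ddd x_1=\sum_jA_{ij}\,\ddd x_j,\qquad i=1,\dots,n .
$$

\begin{Lemma}\label{lem:x}
We have $L^*\ddd x_i=\alpha_i$, and the functions $x_i$ Poisson commute with respect to $\omega$.
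\end{Lemma}

\begin{proof}
Take a large constant $\lambda$ and a vector field $\xi$, and put $\eta=\lambda\xi-L\xi$. By \eqref{eq:nij}, $\Lie_\eta L=(\lambda\,\Id-L)\Lie_\xi L$. Differentiating \eqref{eq:P} along $\eta$ and using $\tr L=-2x_1$, we get
$$
2\,\frac{\eta(P)}{P}=-\tr\bigl((\lambda\,\Id-L)^{-1}\Lie_\eta L\bigr)=-\tr\Lie_\xi L=2\,\xi(x_1).
$$
Thus $\lambda\,\ddd P-L^*\ddd P=P\,\ddd x_1$. The coefficient of $\lambda^{n-i}$ in this identity gives $L^*\ddd x_i=\alpha_i$.

Define $X_i$ by $\omega(X_i,\cdot)=\ddd x_i$. In view of (I), the relation just proved reads $X_{i+1}=LX_i+x_iX_1$. So at each point all the $X_i$ lie in the span of $X_1,LX_1,L^2X_1,\dots$ This span is isotropic, because $\omega(L^aX_1,L^bX_1)=\omega_{a+b}(X_1,X_1)=0$.
\end{proof}

Now assume that $\ddd\tr L,\dots,\ddd\tr L^n$ are independent at $\pp$. These traces are polynomials in $x_1,\dots,x_n$ by Newton's identities, so $\ddd x_1,\dots,\ddd x_n$ are independent at $\pp$ as well. We write $x=(x_1,\dots,x_n)^\top$ and denote by $e_1,\dots,e_n$ the standard basis of $\R^n$.

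\medskip\noindent\emph{Step 1: a bi-Lagrangian section.}
Choose $\xi\in T_\pp M$ with $\ddd x(\xi)=e_n$. By Lemma \ref{lem:x} we have $\ddd x\circ L=A\,\ddd x$, and $Ae_j=e_{j-1}$ for $j\ge2$. Hence $\ddd x$ sends $\xi,L\xi,\dots,L^{n-1}\xi$ to $e_n,e_{n-1},\dots,e_1$. Let $u$ be the map from Proposition \ref{prop:main} with $m=n$. Then $x\circ u$ is a local diffeomorphism. The image of $u$ is therefore a submanifold $\Sigma\ni\pp$ on which $x_1,\dots,x_n$ are coordinates, and the restrictions of $\omega$ and $\widetilde\omega$ to $\Sigma$ vanish.

\medskip\noindent\emph{Step 2: the coordinates.}
By Lemma \ref{lem:x} and the Darboux theorem, $\omega=\sum_i\ddd x_i\wedge\ddd p_i$ for some functions $p_i$. In the coordinates $(x,p)$ the submanifold $\Sigma$ is a graph $p_i=f_i(x)$, and $\sum_i\ddd x_i\wedge\ddd f_i=0$ because $\omega|_\Sigma=0$. Replacing $p_i$ with $p_i-f_i(x)$, we keep the form of $\omega$ and obtain $\Sigma=\{p=0\}$.

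\medskip\noindent\emph{Step 3: the operator in these coordinates.}
Consider the closed form
$$
T=\widetilde\omega+\ddd\Bigl(\sum_ip_i\alpha_i\Bigr).
$$
Since $\widetilde\omega(\partial_{p_i},\cdot)=\omega(\partial_{p_i},L\,\cdot)=-L^*\ddd x_i=-\alpha_i$, we have $i_{\partial_{p_i}}T=0$, and hence also $\Lie_{\partial_{p_i}}T=0$. Thus $T=\sum_{i<j}T_{ij}(x)\,\ddd x_i\wedge\ddd x_j$. But both summands in the definition of $T$ restrict to zero on $\Sigma=\{p=0\}$. Therefore $T=0$, that is,
$$
\widetilde\omega=\sum_i\alpha_i\wedge\ddd p_i+\sum_ip_i\,\ddd x_i\wedge\ddd x_1 .
$$

The rows of the matrix of $L$ are the 1-forms $L^*\ddd x_i$ and $L^*\ddd p_j$. The first $n$ rows are $(A\ \ 0)$ by Lemma \ref{lem:x}. The remaining ones are
$$
L^*\ddd p_j=\omega(\partial_{x_j},L\,\cdot)=\widetilde\omega(\partial_{x_j},\cdot)
=p_j\,\ddd x_1-\delta_{1j}\sum_ip_i\,\ddd x_i+\sum_iA_{ij}\,\ddd p_i ,
$$
and these are the rows of $(S\ \ A^\top)$. Theorem \ref{thm:main} is proved. \qed

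\section{Appendix: The cohomological property as a corollary}

In \cite{BKM} the normal form is deduced from the statement below, which is of independent interest. We show that it, too, follows from Proposition \ref{prop:main}. Recall that an operator is $\mathrm{gl}$-regular if and only if it has a cyclic vector.

\begin{Corollary}[{\cite[Proposition 3.1]{BKM}}]
Let $A$ be an analytic Nijenhuis operator on $Q^n$, $\mathrm{gl}$-regular at a point $\mathsf q$. If an analytic 2-form $\Omega$ and the form $\Omega_A=\Omega(A\,\cdot\,,\cdot)+\Omega(\cdot\,,A\,\cdot)$ are both closed, then $\Omega=\ddd(A^*\ddd U)$ for some analytic function $U$ near $\mathsf q$.
\end{Corollary}

\begin{proof}
On the cotangent bundle $\pi:T^*Q\to Q$, with canonical coordinates $(x,p)$, put $\omega=\sum_i\ddd x_i\wedge\ddd p_i$ and $\theta_A=\sum_{i,j}p_iA^i_j\,\ddd x_j$. Define operators $L_0$ and $B$ by
$$
\omega(L_0\,\cdot\,,\cdot)=-\ddd\theta_A,\qquad \omega(B\,\cdot\,,\cdot)=\pi^*\Omega .
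$$
By Turiel \cite{Tur92} (see also \cite[Appendix B]{BKM}), $L_0$ is Nijenhuis and $\pi_*L_0=A\pi_*$. The image of $B$ is tangent to the fibres, which are Lagrangian. So for $L=L_0+B$ we have $\pi_*L=A\pi_*$ and
$$
\omega_1=-\ddd\theta_A+\pi^*\Omega,\qquad \omega_2=\omega(L\,\cdot\,,L\,\cdot)=\omega(L_0^2\,\cdot\,,\cdot)+\pi^*\Omega_A .
$$
Both forms are closed, the second by Lemma \ref{lem:closed} applied to $L_0$. Identities \eqref{eq:D1} and \eqref{eq:D2} were derived without \eqref{eq:nij}. The first now gives $D_0=D_1=0$, and then the second, with $k=0$, shows that $L$ is Nijenhuis.

Apply Proposition \ref{prop:main} to $(\omega,L)$, with $m=n$ and a vector $\xi$ that projects to a cyclic vector of $A(\mathsf q)$. The image of $u$ is a local section of $T^*Q$. It is Lagrangian, so it is the graph of some $\ddd U$. The vanishing of $\omega_1$ on this graph means that $-\ddd(A^*\ddd U)+\Omega=0$.
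\end{proof}

\end{document}
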